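\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}

\begin{document}

\title{\bf\Large Arithmetic progressions of cycle lengths\\ in graphs of minimum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondy and Vince proved that minimum degree three forces two cycle lengths differing by one or two. We show that the same degree condition forces arbitrarily long arithmetic progressions of cycle lengths, provided that the graph is 2-connected and has a sufficiently long cycle. Any fixed number of vertices of degree two may be allowed. Consequently, for every $k$, all but finitely many critical graphs of chromatic number at least four have $k$ cycle lengths in arithmetic progression.
\end{abstract}

Which arithmetic patterns must appear among the cycle lengths of a graph? Answering a question of Erd\H{o}s, Bondy and Vince \cite{BV} found two cycles whose lengths differ by one or two in every graph of minimum degree at least three. Gao and Ma \cite{GM} extended this to large graphs with boundedly many vertices of smaller degree. Longer progressions have mostly been obtained by raising the degree \cite{HS,V00,Fan,LM}. This line of work led to the theorem of Gao, Huo, Liu and Ma \cite{GHLM} that minimum degree $k+1$ forces $k$ cycle lengths in arithmetic progression, which is tight for cliques.

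Less is known when the degree is fixed and the graph is large. Call a graph {\it critical} if every proper subgraph has smaller chromatic number.

\medskip

{\bf\noindent Question.} (Gao, Huo and Ma \cite{GHM})
For fixed $\chi\ge4$ and any $k$, does every sufficiently large critical graph of chromatic number $\chi$ have $k$ consecutive cycle lengths?

\medskip

Chen and Ning \cite{CN} gave a negative answer for $\chi=4$, although their examples still contain long progressions of difference three. Positive results for minimum degree three have needed strong additional hypotheses. Lyngsie and Merker \cite{LyM} found all residues modulo a fixed odd number in large 3-connected cubic graphs, and F.~Ma \cite{FMa} found many consecutive even lengths when the girth is large. Chen, Hao and Shan \cite{CHS} and Li, Yu and Zhou \cite{LYZ} proved that Hamiltonian graphs of minimum degree at least three have linearly many cycle lengths, so Szemer\'edi's theorem gives long progressions there. This approach does not extend to 2-connected graphs, whose number of cycle lengths can be sublinear in the circumference \cite{LYZ}.

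We prove that a long cycle is all that is needed.

\medskip

{\bf\noindent Theorem.}
For all integers $k\ge3$ and $m\ge0$ there is an $L$ with the following property. Every 2-connected simple graph with at most $m$ vertices of degree two and a cycle of length at least $L$ has $k$ distinct cycle lengths in arithmetic progression.

\medskip

No hypothesis can be dropped. The graph $K_{3,n}$ has only two cycle lengths, a long cycle with a $K_4$ attached at each vertex has only three, and a cycle has only one. For critical graphs we obtain a positive counterpart to the Question, uniformly in $\chi$.

\medskip

{\bf\noindent Corollary.}
For every $k$, all but finitely many critical graphs of chromatic number at least four have $k$ cycle lengths in arithmetic progression. The same holds for 2-connected regular graphs of degree at least three.

\medskip

Indeed, all these graphs are 2-connected with minimum degree at least three. By \cite{GHLM} we may assume that the chromatic number, or the degree, is at most $k+1$. The circumference then tends to infinity with the order; for critical graphs see \cite{ST}.

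Unlike in the theorems for large degree, the common difference has to be allowed to grow with $k$.

\medskip

{\bf\noindent Proposition.}
For every $g$ there are a $k$ and 2-connected graphs of minimum degree three and arbitrarily large circumference whose cycle lengths contain no $k$-term progression of difference at most $g$.

\medskip

The proof of the Theorem uses three known lemmas.

\medskip

{\bf\noindent Lemma A.} (\cite[Theorem 3.1]{GHLM})
If $F+xy$ is 2-connected and all vertices of $F$ other than $x,y$ have degree at least three, then $F$ has two $x$--$y$ paths whose lengths differ by one or two.

\medskip

{\bf\noindent Lemma B.} (Lov\'asz \cite[\S6]{Lov})
Three independent edges of a 3-connected graph lie on a common cycle unless they form an edge cut.

\medskip

Three edges of such a graph that are not independent lie on a common cycle unless they form a star. This is immediate from Menger's theorem.

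\medskip

{\bf\noindent Lemma C.} (Tutte \cite{Tut})
Every 2-connected simple graph is obtained by 2-sums from a tree of {\it torsos}. Each torso is a cycle with at least three edges, a {\it bond} (two vertices joined by at least three edges), or a 3-connected simple graph. Adjacent torsos share one {\it virtual} edge, and are not both cycles or both bonds. The remaining, {\it real}, edges are those of the graph.

\medskip

Several ingredients have precedents. Claim~\ref{layers} adapts the breadth-first search method used in \cite{V00}, and Claim~\ref{boundary} uses Baker's layering technique \cite{Bak}. Small subgraphs strung along a cycle to adjust its length appear in \cite{LyM,LMo}. Our hierarchy of cores is in the spirit of the work on excluded ladders in \cite{HJ}.

\bigskip

{\noindent\bf Proof of Theorem.}
We work with {\it weighted} graphs, whose edges have positive integer lengths. The length $|F|$ of a subgraph is the sum of its edge lengths, and distances and diameters refer to these lengths. Graphs are simple unless stated otherwise, and disjoint means vertex-disjoint. An {\it ear} of $F$ is a path with two distinct ends in $F$ and no inner vertex or edge in $F$.

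A {\it $g$-chain} is a strictly increasing sequence of integers whose consecutive terms differ by at most $g$. By van der Waerden's theorem there is an $h(g)$ such that every $g$-chain with $h(g)$ terms contains a $k$-term progression: color each integer in its range by the distance to the next term. Call a graph {\it thin} if, for every $g$, its cycle lengths contain no $g$-chain with $h(g)$ terms. It suffices to bound the circumference of a thin graph satisfying the connectivity and degree hypotheses. All constants below may depend on $h$.

Subgraphs of thin graphs are thin, and a thin graph has the following two properties.
\begin{itemize}
\item[(T1)] For every $g$ there is an $M$ with $0\le M\le gh(g)$ such that every cycle of length at most $M+g$ has length at most $M$.
\item[(T2)] If $\ell_1,\dots,\ell_n$ are cycle lengths with $\ell_{i+1}\le\ell_i+g$ for all $i$, then $\ell_n\le\ell_1+gh(g)$.
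\end{itemize}
For (T1), climb from $0$ through cycle lengths in steps of at most $g$ for as long as possible. For (T2), consider the record values of the sequence.

Claims~\ref{layers}--\ref{sp} give basic properties of thin graphs. Claims~\ref{boundary} and~\ref{nocore} show that, in a 3-connected thin graph, a subgraph with small boundary has small diameter. Claim~\ref{lambda} deals with 2-cuts.

\begin{claim}\label{layers}
For all $w,t$ there is a $p(w,t)$ with the following property. Let $F$ be a connected thin graph with edge lengths at most $w$, and let $d$ be the distance from a fixed vertex. Then every path on which $d$ takes at most $t$ values has length at most $p(w,t)$.
\end{claim}

\begin{proof}
We use induction on $t$, with $p(w,0)=0$. Let $v_1,\dots,v_n$ be the vertices of the path $P$ at which $d$ is least, in their order on $P$. They cut $P$ into segments of length at most $g=p(w,t-1)+2w$, so we may assume $n\ge2$.

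In a shortest path tree, let $a$ be the last common ancestor of $v_1,\dots,v_n$, and color each $v_i$ by the child of $a$ from which it descends. The tree paths between differently colored vertices all have the same length $c$, and they meet $P$ only in their ends. Choose $i$ so that $v_i$ and $v_{i+1}$ have different colors. For $j>i$, the color of $v_j$ differs from one of these two, so there is a cycle length $\ell_j$ with
\[
|P[v_i,v_j]|-g\le \ell_j-c\le |P[v_i,v_j]|.
\]
Thus $\ell_{j+1}\le\ell_j+2g$, and (T2) bounds $|P[v_i,v_n]|$. By symmetry $|P[v_1,v_{i+1}]|$ is bounded too.
\end{proof}

In particular, a thin graph with bounded edge lengths and bounded diameter has no long path.

Let $z$ be a vertex of a weighted multigraph. A vertex $v$ is {\it $r$-close} to $z$ if $v=z$, or $v$ is joined to $z$ by an edge of length at most $r/2$, or some cycle of length at most $r$ contains $v$ and $z$.

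\begin{claim}\label{close}
If both ends of an ear $Q$ of $F$ are $r$-close to $z$ in $F$, then $F\cup Q$ has a cycle of length at most $r+|Q|$ containing $Q$ and $z$.
\end{claim}

\begin{proof}
Let $x,y$ be the ends. We need paths in $F$ from $x$ and $y$ to $z$ that meet only in $z$ and have total length at most $r$. This is clear if $z\in\{x,y\}$. Otherwise let $C_x,C_y$ witness closeness, where an edge is regarded as traversed twice. If $x\in C_y$, then $C_y$ is a cycle and contains the two paths, and likewise if $y\in C_x$.

In the remaining case, send half a unit of flow to $z$ along each of the two sides of $C_x$, and do the same for $C_y$. Every vertex other than $z$ carries at most one unit, and the total cost is at most $r$. The integrality of minimum cost flows gives the paths.
\end{proof}

\begin{claim}\label{ears}
For all $a,b$ there is a $c(a,b)$ with the following property. If a thin graph is obtained from a connected subgraph $Z$ of diameter at most $a$ by successively adding ears of length at most $b$, then its diameter is at most $c(a,b)$.
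\end{claim}

\begin{proof}
Take $M$ from (T1) with $g=a+b$, and contract $Z$ to a vertex $z$, keeping parallel edges. We show that at every stage all vertices are $M$-close to $z$. A new ear with inner vertices lies on a cycle through $z$ of length at most $M+b$. This is trivial if both ends are in $Z$, and follows from Claim~\ref{close} otherwise. Adding a possibly trivial path in $Z$ gives a cycle of the original graph of length at most $M+g$, and hence at most $M$. So the new vertices are $M$-close, and the final diameter is at most $M+a$.
\end{proof}

\begin{claim}\label{sp}
For every $w$ there is a $\delta_0\in(0,1]$ with the following property. If a 2-connected thin graph has edge lengths at most $w$ and contains no subdivision of $K_4$, then at least a fraction $\delta_0$ of its vertices have degree two.
\end{claim}

\begin{proof}
Let $d$ be the number of vertices of degree two. All torsos are cycles or bonds, and we may assume that there are at least two. At most $d$ cycle torsos have two adjacent real edges, and these include all leaves of the tree. Call these torsos, and those of degree at least three in the tree, {\it special}. There are at most $2d$ special torsos, and the others form at most $2d$ paths in the tree.

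Along such a path, bonds with one real edge alternate with cycles with one or two real edges. For $i\ge2$, the real edges of the first bond, the $i$th bond and the cycles between them form a cycle, of length $\ell_i$ say. We have $\ell_2\le4w$, $\ell_{i+1}\le\ell_i+3w$ and $\ell_i\ge i$. By (T2) these paths are bounded, so the tree has $O(d)$ edges. Every vertex either has degree two or is an end of a virtual edge. Hence the graph has $O(d)$ vertices.
\end{proof}

Fix $w$ for now. An edge is {\it light} if its length is at most $w$ and {\it heavy} otherwise. A subgraph is light if all its edges are. Starting from $\delta_0$ and $D_0=w$, define successively for $j\ge0$
\[
t_j=\lceil 32D_j/\delta_j\rceil,\qquad p_j=p(w,2t_j),\qquad \varepsilon_j=\delta_j/16,\qquad
s_{j+1}=\begin{cases}6p_0&j=0,\\ 2s_j+2p_j&j\ge1,\end{cases}
\]
\[
b_{j+1}=\lceil 8D_j/\varepsilon_j\rceil,\qquad D_{j+1}=\max\{D_j,\,c(2s_{j+1},b_{j+1})\},\qquad \delta_{j+1}=\varepsilon_j/4.
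\]
A {\it $1$-core} is a light subdivision of $K_4$ of length at most $s_1$. A {\it $(j+1)$-core} is a light graph of length at most $s_{j+1}$ consisting of two disjoint $j$-cores and two disjoint paths between them, each meeting the two cores only in its ends. Every core is 2-connected.

For a subgraph $F$ of a graph $G$, let $\partial F$ be the set of vertices of $F$ incident with an edge of $G$ that is not in $F$. If $G$ is connected and $F$ is nonempty and proper, then $\partial F\ne\emptyset$.

\begin{claim}\label{boundary}
Let $G$ be a 3-connected thin graph, and let $H$ be a connected light proper subgraph with no $(J+1)$-core. Put $C_J=\lceil4D_J/\varepsilon_J\rceil$. If $b\ge C_J$ and $A$ is a set of at least two vertices at pairwise distance at least $b$ in $H$, then
\[
b|A|\le C_J|\partial H|.
\]
In particular, $H$ has diameter at most $C_J|\partial H|$.
\end{claim}

\begin{proof}
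We first partition the edges of $H$ into subgraphs of bounded diameter. Put $H_J=H$ and proceed for $j=J,\dots,1$. Consider the 2-connected subgraphs of $H_j$ that can be obtained from a nonempty union of pairwise intersecting $j$-cores by adding ears of length at most $b_j$. Call the maximal ones {\it $j$-clusters}, and obtain $H_{j-1}$ from $H_j$ by deleting their edges. By Claim~\ref{ears}, a $j$-cluster has diameter at most $D_j$.

Every $j$-core of $H_j$ lies in a $j$-cluster. Hence $H_j$ has no $(j+1)$-core for any $0\le j\le J$. By Menger's theorem and the choice of $s_{j+1}$, this implies the following.
\begin{itemize}
\item[(a)] Let $F\subseteq H_j$ be 2-connected with no path longer than $p_j$. If $j=0$, then $F$ contains no subdivision of $K_4$. If $j\ge1$, then the $j$-cores in $F$ pairwise intersect.
\item[(b)] Suppose that such an $F$ is a union of $j$-clusters, possibly with one further ear of length at most $b_j$. Then each of these clusters equals $F$.
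\end{itemize}
To see (b), start with all the cores that generate these clusters. They pairwise intersect by (a). Then add all the ears in turn, noting that an ear which is partly present splits into shorter ears. This builds $F$, and maximality applies.

Two distinct $j$-clusters share at most one vertex. Otherwise their union would be 2-connected of diameter at most $2D_j$, contrary to Claim~\ref{layers} and (b).

The {\it cells} of level $j\ge1$ are the $j$-clusters, and the cells of level $0$ are the edges of $H_0$. The cells partition $E(H)$. A {\it joint} is a vertex that lies in two cells or in $\partial H$. For a union $F$ of cells, let $\tau(F)$ be the number of joints in $F$.
\begin{itemize}
\item[(c)] Let $F$ be a union of cells of level at most $j$, and let $b\ge4D_j$. Suppose that the vertices of $A\subseteq V(F)$ are at pairwise distance at least $b$ in $F$, and that no component of $F$ contains exactly one of them. Then $\tau(F)\ge b|A|/(4D_j)$.
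\end{itemize}
Indeed, follow a shortest path of $F$ from $a\in A$ to another vertex of $A$. A subpath with no inner joint lies in one cell, so it has length at most $D_j$. Thus at least $b/(2D_j)-1\ge b/(4D_j)$ joints are at distance less than $b/2$ from $a$. These sets of joints are disjoint for different $a$.

We now prove by induction on $j$ that
\begin{equation}\label{iso}
|\partial F|\ge\varepsilon_j\tau(F)\quad\text{for every union $F$ of cells of level at most $j$.}
\end{equation}
The claim then follows from (c) and \eqref{iso} with $F=H$.

\smallskip
{\it Step 1. If $F$ is 2-connected or a single edge, and has no path longer than $p_j$, then $|\partial F|\ge\delta_j\tau(F)$.}

Every vertex of degree at most two in $F$ lies in $\partial F$. This settles the case of an edge and, by (a) and Claim~\ref{sp}, the case $j=0$.

Let $j\ge1$. By (a), any two $j$-clusters in $F$ meet, necessarily in exactly one vertex. This vertex is the same for all pairs, since otherwise three of them have a 2-connected union, contrary to (b). Let $Z$ be the union of these clusters, let $F'$ be the union of the other cells of $F$, and put $A=V(Z)\cap V(F')$.

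Any ear of $Z$ forms a 2-connected graph together with one or two of the clusters. So by (b) the vertices of $A$ are at pairwise distance more than $b_j$ in $F'$. Since $F$ is 2-connected, no component of $F'$ contains exactly one of them. By (c), $|A|\le\varepsilon_{j-1}\tau(F')/2$. As $\partial F'\subseteq A\cup\partial F$, induction gives $|\partial F|\ge\varepsilon_{j-1}\tau(F')/2$.

A joint of $F$ outside $V(F')\cup\partial F$ lies in two $j$-clusters of $F$, so there is at most one such joint. Therefore
\[
\tau(F)\le\tau(F')+|\partial F|+1\le4|\partial F|/\varepsilon_{j-1}=|\partial F|/\delta_j.
\]

{\it Step 2. If $F$ has no path longer than $p_j$, then $8|\partial F|\ge\delta_j\tau(F)$.}

Each block $B$ of $F$ is a union of cells, so by Step 1 it suffices to show that $\sum_B|\partial B|\le8|\partial F|$. We may assume that there are at least two blocks. Then no block spans $G$, and 3-connectivity gives $|\partial B|\ge3$ unless $B$ is an edge, in which case $|\partial B|=2$.

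Form a forest by joining each block $B$ to the vertices of $\partial B$. Its nodes outside $\partial F$ have degree at least two. A path of such nodes of degree exactly two contains at most one block, since $G$ has no vertex of degree two. So it has at most three nodes. After suppressing these nodes, every node outside $\partial F$ has degree at least three, and at most $2|\partial F|$ edges remain. Each of them represents at most four original edges, as required.

\smallskip
{\it Step 3. The general case.}

We may assume that $F$ is connected. Let $d$ be the distance in $F$ from a fixed vertex. For $0\le a<t_j$, let $F_i$ be the union of the cells of $F$ on which the minimum of $d$ lies in $[a+it_j,\,a+(i+1)t_j)$. Then $d$ takes at most $t_j+D_j\le2t_j$ values on $F_i$, so Step 2 applies to $F_i$ by Claim~\ref{layers}.

A vertex lies in at most two of the $F_i$. It lies in two only if it is a joint, and only for at most $D_j$ choices of $a$. Hence for some $a$,
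\[
\delta_j\tau(F)\le8\sum_i|\partial F_i|\le8|\partial F|+\frac{16D_j}{t_j}\tau(F)\le8|\partial F|+\frac{\delta_j}{2}\tau(F).
\]
This proves \eqref{iso}.
\end{proof}

Cores allow us to change the length of a cycle. Let $u,v$ be distinct vertices of a subdivision $K$ of $K_4$. After adding a new edge $uv$, there is a subdivision of $K_4$ through that edge. This is clear if $u,v$ lie on one subdivided edge, and otherwise $K+uv$ is a subdivision of the 4-wheel, the prism or $K_{3,3}$. Let $a,b,c,d$ be the branch vertices of the new subdivision, with $uv$ on the branch $ab$. The routes $acdb$ and $adcb$ together are longer than the routes $acb$ and $adb$ together. So $K$ has two $u$--$v$ paths of different lengths. By Menger's theorem, any two vertices of any core are therefore joined in that core by two paths whose lengths differ by at least $1$ and at most $s_1$.

Say that a graph {\it crosses} a core if their intersection is a path with at least one edge. Put $N=h(s_1)$. Lengthening a cycle in one core at a time produces an $s_1$-chain, so
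\begin{equation}\label{cross}
\text{no cycle of a thin graph crosses $N$ disjoint cores.}
\end{equation}

\begin{claim}\label{nocore}
There is a $J$, depending only on $h$ and $w$, with the following property. If $G$ is a 3-connected thin graph in which some three vertices cover all heavy edges, then $G$ has no $(J+1)$-core.
\end{claim}

\begin{proof}
Every vertex $u$ of an $(n+2)$-core starts a path in it that crosses $n$ disjoint $2$-cores contained in it. This is trivial for $n=0$. For $n\ge1$, let $B,B'$ be the two constituent $(n+1)$-cores, with $u\notin B'$. If $u\notin B$, walk to $B$ along the connecting path containing $u$. By 2-connectivity we can go on through $B$, crossing a $2$-core, to the end of an unused connecting path. Follow that path to $B'$ and apply induction.

Let $q$ be a large constant, and put $n=3N(N+1)+qN$. Suppose that $G$ has an $(n+2)$-core. Then there is a path $P$ from $K_1$ to $K_n$ that crosses disjoint $2$-cores $K_1,\dots,K_n$ in this order. Put $\Lambda=P\cup K_1\cup\dots\cup K_n$.

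\smallskip
{\it Step 1. The graph $G$ has many disjoint 2-connected separators.}

Give {\it position} $i$ to the vertices of $K_i$ and to those of $P$ strictly between $K_i$ and $K_{i+1}$. By \eqref{cross}, the positions of the ends of any ear of $\Lambda$ differ by at most $N$. Give the vertices of each component of $G-V(\Lambda)$ the least position of a neighbor of that component. Now adjacent vertices of $G$ have positions differing by at most $N$. Also, the subgraph $G_I$ induced by any interval $I$ of positions is connected.

Let $I^-,I,I^+$ be consecutive intervals of $N$ positions each, and let $W=G_{I^-\cup I\cup I^+}$. For every vertex $v$, the graph $G_I-v$ lies in one component of $W-v$. This is clear if $v\notin G_I$. If $v\in G_I$, use the connectedness of $G-v$: each excursion of a path outside $W$ can be replaced by a path in $G_{I^-}$ or in $G_{I^+}$. Hence $G_I$ lies in a 2-connected block $R$ of $W$. This block meets every path from a position before $I$ to a position after $I$.

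Choose $N+1$ such windows $W$, with $q$ positions between consecutive ones, and let $R_0,\dots,R_N$ be the resulting blocks. Let $U_i$ be the union of the components of $G-V(R_{i-1}\cup R_i)$ that have neighbors in both $R_{i-1}$ and $R_i$. Its positions lie strictly between the two middle intervals. So the $U_i$ are disjoint from each other and from all the blocks. Following $P$ shows that $U_i$ contains the $q$ cores $K_j$ between the two windows.

A {\it linkage} is the union of two disjoint $R_{i-1}$--$R_i$ paths whose inner vertices lie in $U_i$. Call it {\it good} if it crosses a core contained in $U_i$. If there were a good linkage for every $i$, we could join them inside the 2-connected graphs $R_0,\dots,R_N$ to form a cycle violating \eqref{cross}. Fix an $i$ with no good linkage, and write $R,R',U$ for $R_{i-1},R_i,U_i$.

\smallskip
{\it Step 2. Every $2$-core $K\subseteq U$ separates $R$ from $R'$.}

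Suppose not. After contracting $K$, no single vertex meets all $R$--$R'$ paths. By Menger's theorem there is a linkage $S\cup T$ whose intersection with $K$ is empty or a path. As the linkage is not good, it contains at most one vertex of $K$. So some $1$-core $K'\subseteq K$ is disjoint from $Y=R\cup R'\cup S\cup T$.

Let $E$ be the component of $G-V(Y)$ containing $K'$. By 3-connectivity there is a {\it fan}, by which we mean three disjoint $K'$--$Y$ paths. Any neighbor $y$ of $E$ can be made an end of the fan while two of its old ends are kept. To do this, walk from $y$ through $E$ until first meeting the fan or $K'$. Any two ends of a fan are joined by a path through $E$ that crosses $K'$; call such a path a {\it detour}.

Suppose first that $E$ has a neighbor $s$ in the interior of $S$ or $T$, say of $S$. Take a fan with ends $s,a,b$. If $a,b\in T$, replace $T[a,b]$ by a detour. Otherwise we may assume $a\notin T$, and we use a detour from $a$ to $s$. It replaces $S[a,s]$ if $a\in S$, and otherwise it replaces the part of $S$ between $s$ and whichever of $R,R'$ contains $a$. In each case we get a good linkage.

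So $E$ has no such neighbor. Then $E$ is a component of $U$, and some fan has ends in both $R$ and $R'$, say $a,a'\in R$ and $b\in R'$. One of $S,T$ avoids $b$, and it also avoids one of $a,a'$, say $a$. Together with a detour from $a$ to $b$ it forms a good linkage, a contradiction.

\smallskip
{\it Step 3. Many consecutive separating cores are joined by short paths.}

Take a maximal family of at least $q$ disjoint $2$-cores in $U$. They are connected and each separates $R$ from $R'$. So they can be ordered as $L_1,\dots,L_r$ in such a way that one component of $G-V(L_i)$ contains $R,L_1,\dots,L_{i-1}$ and another contains $L_{i+1},\dots,L_r,R'$.

Let $F_i$ be the subgraph induced by $L_i$, $L_{i+1}$ and the components of $G-V(L_i\cup L_{i+1})$ having neighbors in both. These components lie on the $R'$-side of $L_i$ and on the $R$-side of $L_{i+1}$. Hence $F_i$ lies in $U$ and meets no other $L_j$, and each vertex belongs to at most two of the $F_i$. In particular, all but at most six of the $F_i$ are light.

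Each $F_i$ is connected. The set $V(L_i\cup L_{i+1})$ has at most $2s_2$ vertices and contains $\partial F_i$. By maximality it meets every $2$-core in $F_i$. A $j$-core contains $2^{j-2}$ disjoint $2$-cores, so $F_i$ has no $j$-core once $2^{j-2}>2s_2$. By Claims~\ref{boundary} and~\ref{layers}, all paths in a light $F_i$ have length at most a constant $b$ that does not depend on $q$.

At least $(q-7)/7$ consecutive $F_i$ are light. For each of them take $L_i$, $L_{i+1}$ and two disjoint $L_i$--$L_{i+1}$ paths of $G$, which necessarily lie in $F_i$. The union of all these is obtained from its first core by adding ears of length at most $2b+s_2$. Its diameter is at least $(q-7)/7$, because a path from its first core to its last meets all those in between. For large $q$ this contradicts Claim~\ref{ears}.
\end{proof}

By Claims~\ref{boundary} and~\ref{nocore}, for every $w$ there is an integer $C(w)\ge w$ such that the following holds.
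\begin{itemize}
\item[$(*)$] Let $H$ be a connected light proper subgraph of a 3-connected thin graph whose heavy edges are covered by three vertices. Then $H$ has diameter at most $C(w)|\partial H|$. Moreover, any set $A$ of at least two vertices at pairwise distance at least $2C(w)$ in $H$ satisfies $2|A|\le|\partial H|$.
\end{itemize}

From now on, $G$ is a thin 2-connected graph with unit edge lengths and at most $m$ vertices of degree two. Root its tree of torsos at the torso containing a real edge $e_0$. For a torso $T$, let $e_T$ be the virtual edge shared with its parent, or $e_0$ if $T$ is the root. The {\it piece} $G_T$ consists of the real edges, other than $e_0$, of $T$ and its descendants. Let $\lambda(T)$ be the distance in $G_T$ between the ends of $e_T$.

We weight $T$ as follows. An edge shared with a child $T'$ has length $\lambda(T')$, and a real edge has length one. The edge $e_T$ has the length of some path between its ends that uses no edge of $G_T$. Every cycle of $T$ then lifts to a cycle of $G$ of the same length, so $T$ is thin.

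We define {\it ranks} from the leaves upwards. A real edge has rank $0$, and an edge shared with a child has the rank of that child. Consider the largest sum of ranks along a path of $T-e_T$ between the ends of $e_T$. The rank of $T$ is the maximum of this sum and $1$.

By induction, if $T$ has rank $\rho$, then $G_T$ contains a series composition of $\rho$ pieces and some real edges that joins the ends of $e_T$. Lemma A applies to all but at most $m$ of these pieces. Closing up outside $G_T$ gives a $2$-chain of at least $\rho-m+1$ cycle lengths. So all ranks are less than $m+h(2)$.

\begin{claim}\label{lambda}
For every $\rho$ there is a $w_\rho$, depending only on $\rho,h,m$, such that $\lambda(T)\le w_\rho$ for all torsos $T$ of rank at most $\rho$.
\end{claim}

\begin{proof}
We use induction on $\rho$, with $w_0=1$. For $\rho\ge1$ put
\[
w=w_{\rho-1},\qquad C=C(w),\qquad c=12C+2w(2\rho+2+m),\qquad g=c+6C,
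\]
and take $M$ from (T1) for $G$ and $g$. Working upwards from the leaves, we show for each torso $T$ of rank $\rho$ that
\begin{equation}\label{lam}
2\lambda(T)\le M+c,\qquad\text{and}\qquad 2\lambda(T)\le M+12C\ \text{ if $T$ is not a cycle.}
\end{equation}
As $M\le gh(g)$, this proves the claim.

Let $e_T=xy$, and call another edge of $T$ {\it major} if it has rank $\rho$. Major edges have length at most $(M+c)/2$, by \eqref{lam} for the children of $T$. The other edges of $T-e_T$ have smaller rank and so are light. By the definition of rank, no cycle through $e_T$ contains two major edges.

Suppose that $T$ is a cycle. Apart from $e_T$ it has at most $\rho$ virtual edges, so it has at most $2\rho+2+m$ vertices. It has at most one major edge, and the corresponding child is not a cycle. Hence $2\lambda(T)\le M+c$.

Suppose that $T$ is a bond. Either $\lambda(T)\le w$, or two major edges give a cycle of length at most $M+c$. In the latter case this length is at most $M$, so $2\lambda(T)\le M$.

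Now let $T$ be 3-connected. Assume first that it has at most two major edges, and delete them together with $e_T$. If $x$ and $y$ remain in one component, then $\lambda(T)\le6C$ by $(*)$. Otherwise, by 3-edge-connectivity, exactly three edges were deleted, there are exactly two components, and each deleted edge joins them. By $(*)$ both components have diameter at most $3C$. So the two major edges lie on a cycle of length at most $M+c+6C$, and hence at most $M$. Using the shorter of them gives $\lambda(T)\le M/2+6C$.

Assume finally that there are at least three major edges. By Lemma B and the remark after it, $e_T$ and any two of them form a star or an edge cut of independent edges. Two distinct 3-edge cuts cannot share two edges, since their symmetric difference would be a 2-edge cut. So each major edge lies in such a star, and thus meets $e_T$. It follows that all these triples are stars, and that all major edges contain the same end of $e_T$, say $y$.

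Start with the star formed by all edges of $T-e_T$ at $y$. Its vertices are $(M+c)$-close to $y$. Add ears of length at most $2C$ in $T-e_T$ for as long as possible, and call the result $Z$. By Claim~\ref{close} and induction, each ear lies on a cycle through $y$ of length at most $M+c+2C$, and hence at most $M$. Since $T$ is simple, $x$ is not in the initial star. So if $x\in Z$, then $2\lambda(T)\le M$.

Suppose that $x\notin Z$. Let $H$ consist of the component of $T-V(Z)$ containing $x$, together with its edges to $Z$ other than $e_T$. Put $A=V(H)\cap V(Z)$. Then $H$ is light and $\partial H\subseteq A\cup\{x\}$. We have $|A|\ge2$ because $T-e_T$ is 2-connected. By the maximality of $Z$, the vertices of $A$ are at pairwise distance more than $2C$ in $H$. Now $(*)$ gives $2|A|\le|A|+1$, a contradiction.
\end{proof}

Since the ranks are bounded, there is a constant $w$ that bounds all edge lengths in all the graphs $T-e_T$. There is then also a constant $b$ that bounds the lengths of all paths in these graphs. This is clear for bonds, and for cycle torsos, which have boundedly many vertices. For 3-connected torsos it follows from $(*)$ with $H=T-e_T$, together with Claim~\ref{layers}.

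For each $T$ fix a shortest path $Q_T$ in $T-e_T$ between the ends of $e_T$. Lift each path of $T-e_T$ to a path of $G$ of the same length, by recursively replacing an edge shared with a child $T'$ by the lift of $Q_{T'}$. We now build $G$. Begin with $e_0$ and the lift of $Q_T$ for the root torso, and treat the torsos from the root downwards. When $T$ is reached, the part of $G_T$ already present is exactly the lift of $Q_T$. The torso $T$ can be built from the cycle $Q_T+e_T$ by adding ears, and we add their lifts.

Thus $G$ is obtained from the edge $e_0$ by adding ears of length at most $b$. Claim~\ref{ears} bounds its diameter, and then Claim~\ref{layers} bounds its circumference, in terms of $h$ and $m$ only. \qed

\bigskip

{\noindent\bf Proof of Proposition.}
We follow Narins, Pokrovskiy and Szab\'o \cite{NPS} in attaching binary trees of varying depths, and Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao \cite{DB} in choosing the depths from a set with more differences than sums.

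For a prime $2t+1\ge7$, the set $B=\{0,1,\dots,t-2,t\}$ satisfies $B-B=\mathbb Z_{2t+1}$ and $2t-1\notin B+B$. By translating $B$ we can make its sumset miss any prescribed residue. The Chinese remainder theorem, applied to $g+2$ distinct primes, now gives a modulus $q$ and a set $A\subseteq\mathbb Z_q$ such that $A-A=\mathbb Z_q$ and $A+A$ misses $0,1,\dots,g+1$. For each integer $i$ we have $2i\in A-A$, so there is an $x_i\in[3,q+2]$ with $x_i+i$ and $x_i-i$ both in $A$ modulo $q$.

Take a cycle $u_1\dots u_n$ with $q\mid n$, and a further vertex $v$. Join each $u_i$ to the root of its own complete binary tree of depth $x_i-3$. At each leaf attach a triangle, and join its two new vertices to $v$. This graph is 2-connected with minimum degree three. The paths from $u_i$ to $v$ through the $i$th tree have length $x_i$ or $x_i+1$.

A cycle through $v$ that follows the rim forwards from $u_i$ to $u_j$ has length congruent to $(x_i-i)+(x_j+j)+r$ for some $r\in\{0,1,2\}$. Every other cycle has length $n$ or at most $2q+6$. So all cycle lengths above $2q+6$ avoid the $g$ consecutive residues $2,\dots,g+1$, and $k=4q$ has the required property. \qed

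\bigskip

The value of $L$ given by our proof is enormous, and it would be interesting to know its true order. The proof works for an arbitrary function $h$. It therefore shows that, once the circumference is large, there are $h(g)$ cycle lengths with successive gaps at most $g$, for some $g$.

We do not obtain difference one or two, and the Question for $\chi\ge5$ is not settled here. The graphs in the Proposition have 2-cuts, which suggests the following problem: does every 3-connected graph with a sufficiently long cycle have $k$ cycles of consecutive even lengths?

\begin{thebibliography}{99}

\bibitem{Bak}
B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, \emph{J. ACM} \textbf{41} (1994), 153--180.

\bibitem{BV}
J. A. Bondy and A. Vince, Cycles in a graph whose lengths differ by one or two, \emph{J. Graph Theory} \textbf{27} (1998), 11--15.

\bibitem{CHS}
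G. Chen, Y. Hao and S. Shan, Hamiltonian graphs have linearly many cycle lengths, arXiv:2612.39949.

\bibitem{CN}
X. Chen and B. Ning, Cycle lengths and chords under chromatic and degree constraints, arXiv:2607.15501.

\bibitem{DB}
F. Di Braccio, K. Katsamaktsis, J. Ma, A. Malekshahian and Z. Zhao, Leaf-to-leaf paths and cycles in degree-critical graphs, preprint, 2025.

\bibitem{Fan}
G. Fan, Distribution of cycle lengths in graphs, \emph{J. Combin. Theory Ser. B} \textbf{84} (2002), 187--202.

\bibitem{GHLM}
J. Gao, Q. Huo, C. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022), 7615--7653.

\bibitem{GHM}
J. Gao, Q. Huo and J. Ma, A strengthening on odd cycles in graphs of given chromatic number, \emph{SIAM J. Discrete Math.} \textbf{35} (2021), 2317--2327.

\bibitem{GM}
J. Gao and J. Ma, On a conjecture of Bondy and Vince, \emph{J. Combin. Theory Ser. B} \textbf{141} (2020), 136--142.

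\bibitem{HS}
R. H\"aggkvist and A. Scott, Arithmetic progressions of cycles, Technical Report No. 16, Ume\aa{} University, 1998.

\bibitem{HJ}
T. Huynh, G. Joret, P. Micek, M. Seweryn and P. Wollan, Excluding a ladder, \emph{Combinatorica} \textbf{42} (2022), 405--432.

\bibitem{LYZ}
C. Li, G. Yu and B. Zhou, Cycles in Hamiltonian graphs of minimum degree at least three, arXiv:2612.40843.

\bibitem{LM}
C. Liu and J. Ma, Cycle lengths and minimum degree of graphs, \emph{J. Combin. Theory Ser. B} \textbf{128} (2018), 66--95.

\bibitem{LMo}
H. Liu and R. Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 1191--1234.

\bibitem{Lov}
L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{LyM}
K. S. Lyngsie and M. Merker, Cycle lengths modulo $k$ in large 3-connected cubic graphs, \emph{Adv. Comb.} (2021), Paper No. 3.

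\bibitem{FMa}
F. Ma, The Erd\H{o}s--Gy\'arf\'as conjecture for graphs of large girth, arXiv:2612.42014.

\bibitem{NPS}
L. Narins, A. Pokrovskiy and T. Szab\'o, Graphs without proper subgraphs of minimum degree 3 and short cycles, \emph{Combinatorica} \textbf{37} (2017), 495--519.

\bibitem{ST}
A. Shapira and R. Thomas, Color-critical graphs have logarithmic circumference, \emph{Adv. Math.} \textbf{227} (2011), 2309--2326.

\bibitem{Tut}
W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.

\bibitem{V00}
J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} \textbf{9} (2000), 369--373.

\end{thebibliography}
\end{document}
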